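\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\Ga{\Gamma}
\newcommand\ze{\zeta}
\newcommand\N{\mathcal N}
\newcommand\U{\mathcal U}
\newcommand\ham{\mathfrak{ham}}
\newcommand\KKS{\textnormal{KKS}}
\newcommand\symp{\textnormal{symp}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hamiltonian charts for symplectic nonlinear flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haller and Vizman have shown that spaces of nested symplectic submanifolds parametrize coadjoint orbits of the Hamiltonian group.
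We give a short, self-contained proof.
It rests on a single chart, built from the flows of explicit Hamiltonians, which yields the smooth structure and the transitivity of the action at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\om)$ be a closed symplectic manifold and let $\mathcal S=(S_1,\dotsc,S_r)$ be a list of closed manifolds, $\dim S_i=2k_i$.
By a symplectic nonlinear flag of type $\mathcal S$ we mean a chain $N_1\subseteq\cdots\subseteq N_r$ of symplectic submanifolds of $M$ with $N_i\cong S_i$.
Such flags form a Fr\'echet manifold $\Flag_{\mathcal S}^\symp(M)$, and integration of Hamiltonians over the $N_i$ defines a map
\[
J\colon\Flag_{\mathcal S}^\symp(M)\to\ham(M)^*.
\]
According to a theorem of Haller and Vizman \cite[Theorem~4.5]{HV20}, this map identifies every connected component, as a symplectic manifold, with a coadjoint orbit of $\Ham(M)$.
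The purpose of this note is to simplify the proof, see Theorem~\ref{T:main} below.

The case $r=1$ goes back to \cite[Theorem~3]{HV04}, and local smooth sections for the action of $\Ham(M)$ were obtained in this case in \cite[Section~2.5]{HV25}.
Its geometric content is that isotopic symplectic submanifolds are Hamiltonian isotopic.
A detailed proof of this fact via Moser's method and the symplectic neighborhood theorem, following Auroux and Siebert--Tian, can be found in \cite{ACL}.
Flags with weights are treated in \cite{HV23}.

For general $r$, the argument in \cite{HV20} works from the largest submanifold downwards.
A first induction, based on local sections for the action of $\Diff(M)$, produces the manifold structure \cite[Proposition~2.3]{HV20}.
A second one gives infinitesimal transitivity: it applies the case $r=1$ inside each $N_i$, and extends the resulting Hamiltonians with vanishing normal derivatives so as to preserve the larger submanifolds.
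A further step, with parametrized isotopies, leads to local transitivity \cite[Proposition~4.4]{HV20}.

We start from the smallest submanifold instead.
A symplectic submanifold $N$ can be moved onto a nearby one, $N'$, by a Hamiltonian flow which fixes $N\cap N'$ pointwise.
Once $N_{i-1}$ has been put in place, it lies in the intersection of $N_i$ with its target, so moving $N_i$ does not disturb it.
No compatibility between the successive steps has to be arranged.
Moreover, the composed flows form a chart of the product of the nonlinear Grassmannians in which being nested is a linear condition.
This one chart replaces all three steps above.
It also provides local smooth sections for the action of $\Ham(M)$ on flags, which is more than the transitivity shown in \cite{HV20}.

The order of the steps and the resulting chart are the contribution of this note.
The other ingredients have precedents.
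Hamiltonians which vanish on a moving submanifold and are linear in the normal directions appear, in Darboux coordinates, in \cite[Section~4]{ACL}, where they are attributed to Siebert and Tian; see also \cite[Proposition~3]{HV04}.
Moving along the graphs of $ts$ in a tubular neighborhood is used for volume preserving diffeomorphisms in \cite[Section~2.6]{HV25}.
The computations in Section~\ref{S:orbits} are variants of those in \cite{HV04,HV20,HV25}.
None of the results of these papers is assumed here: we rely only on the facts from \cite{KM} recalled in Section~\ref{SS:back}.

The chart is constructed in Section~\ref{S:flags}, and the theorem is deduced in Section~\ref{S:orbits}.

\section{Manifolds of symplectic nonlinear flags}\label{S:flags}

After fixing notation, we move a single submanifold in Lemma~\ref{L:move}, and we compose these motions in Proposition~\ref{P:chart}.
Neither $M$ nor the $S_i$ are assumed to be connected.

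\subsection{Background on Grassmannians and the Hamiltonian group}\label{SS:back}

For a closed manifold $S$, the submanifolds of $M$ diffeomorphic to $S$ form a Fr\'echet manifold $\Gr_S(M)$ on which $\Diff(M)$ acts smoothly, see \cite[42.13 and 44.1]{KM}.
Its tangent space at $N$ is $\Ga(TM|_N/TN)$, and its charts are as follows.
Regard a tubular neighborhood of $N$ as a vector bundle $E\to N$ whose total space is open in $M$ and whose zero section is $N$.
Then $s\mapsto s(N)$ is a diffeomorphism from $\Ga(E)$ onto an open neighborhood of $N$ in $\Gr_S(M)$.
The symplectic submanifolds form an open subset $\Gr_S^\symp(M)$, and we put
\[
\Flag^\symp_{\mathcal S}(M):=\Bigl\{(N_1,\dotsc,N_r)\in\prod_{i=1}^r\Gr^\symp_{S_i}(M)\Bigm|N_1\subseteq\cdots\subseteq N_r\Bigr\}.
\]

Our conventions are $i_{X_f}\om=df$ and $\{f,h\}=\om(X_f,X_h)=df(X_h)$.
The time one maps of time dependent Hamiltonians form a connected regular Lie group $\Ham(M)$, acting smoothly on $M$, see \cite[43.13]{KM}.
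Regularity means that the time one map depends smoothly on the Hamiltonian.
The Lie algebra $\ham(M)$ is identified with the Poisson algebra $C_0^\infty(M)$ of functions having mean zero on every component of $M$, and $\Ad_gf=f\circ g^{-1}$.
For any action of $\Ham(M)$, we write $\ze_f$ for the fundamental vector field of $f$.
An action \emph{admits local smooth sections} if every point $x$ has an open neighborhood $U$ with a smooth map $u\colon U\to\Ham(M)$ such that $u(x)=\id$ and $u(y)\cdot x=y$ for $y\in U$.

\subsection{Moving one submanifold}

\begin{lemma}\label{L:move}
Let $N$ be a closed symplectic submanifold of $M$ with tubular neighborhood $E\to N$.
There are an open neighborhood $\U$ of zero in $\Ga(E)$ and a smooth map $g\colon\U\to\Ham(M)$, with $g(0)=\id$, such that for all $s\in\U$:
\begin{enumerate}[(a)]
\item $g(s)$ maps $N$ onto $s(N)$;
\item $g(s)$ fixes every $x\in N$ at which $s$ vanishes.
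\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(E)$ equal to $1$ on an open neighborhood $D$ of $N$.
Let $\U$ be a convex open neighborhood of zero such that $s(N)$ is symplectic and contained in $D$ for all $s\in\U$.
Fix $s\in\U$ and put $L_t:=(ts)(N)$ for $t\in[0,1]$.
At the point $p=ts(x)$, where $x\in N$, we have two splittings,
\[
T_pM=T_pL_t\oplus E_x=T_pL_t\oplus(T_pL_t)^\om.
\]
The velocity of $t\mapsto ts(x)$ is $s(x)\in E_x$.
Let $v_t(x)$ be its component in the symplectic orthogonal $(T_pL_t)^\om$, and define
\begin{equation}\label{E:h}
h_t(e):=\chi(e)\,\om_{ts(x)}\bigl(v_t(x),\,e-ts(x)\bigr),\qquad e\in E_x,
\end{equation}
extended by zero to $M$.
Let $g(s)$ be the time one map of $h_t$.
Since \eqref{E:h} is a smooth function of $t$, $e$ and the $1$-jet of $s$ at $x$, the map $g$ is smooth.
Also $g(0)=\id$.

At $p=ts(x)$, the covectors $dh_t$ and $\om(v_t(x),\cdot)$ both vanish on $T_pL_t$, the first because $h_t|_{L_t}=0$.
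They agree on $E_x$ by \eqref{E:h}.
Hence
\begin{equation}\label{E:X}
X_{h_t}(ts(x))=v_t(x).
\end{equation}
This vector differs from the velocity $s(x)$ by a vector tangent to $L_t$.
Thus $\partial_t+X_{h_t}$ is tangent to the compact submanifold $\bigcup_t\{t\}\times L_t$ of $[0,1]\times M$, and its flow carries $L_0$ onto $L_1$.
This is (a).
If $s(x)=0$, then $ts(x)=x$ and $v_t(x)=0$, so \eqref{E:X} gives $X_{h_t}(x)=0$ for all $t$.
This is (b).
\end{proof}

\subsection{A Hamiltonian chart}

Fix $\N=(N_1,\dotsc,N_r)\in\Flag_{\mathcal S}^\symp(M)$.
Apply Lemma~\ref{L:move} to each $N_i\subseteq M$ separately, with unrelated tubular neighborhoods $E_i$, to obtain maps $g_i\colon\U_i\to\Ham(M)$.
For $s=(s_1,\dotsc,s_r)\in\U:=\prod_i\U_i$ put
\[
G_i(s):=g_1(s_1)\circ\cdots\circ g_i(s_i),\qquad
\Psi(s):=\bigl(G_1(s)(N_1),\dotsc,G_r(s)(N_r)\bigr),
\]
and $G_0(s):=\id$.
Finally, consider the closed linear subspace
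\[
V:=\Bigl\{s\in\prod_{i=1}^r\Ga(E_i)\Bigm|s_{i+1}|_{N_i}=0\text{ for all }i<r\Bigr\}.
\]

\begin{proposition}\label{P:chart}
These data have the following properties:
\begin{enumerate}[(a)]
\item
$\Psi$ is a diffeomorphism from $\U$ onto an open neighborhood of $\N$ in $\prod_i\Gr_{S_i}^\symp(M)$.
\item
$\Psi(s)$ is a flag if and only if $s\in V$, and then $\Psi(s)=G_r(s)\cdot\N$.
\item
$\Flag_{\mathcal S}^\symp(M)$ is a smooth submanifold of $\prod_i\Gr_{S_i}(M)$, on which the action of $\Ham(M)$ admits local smooth sections.
In particular, its connected components are the $\Ham(M)$ orbits, and each tangent vector at $\N$ has the form $\ze_f(\N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:move}(a), the equation $\Psi(s)=(N_1',\dotsc,N_r')$ reads
\[
s_i(N_i)=G_{i-1}(s)^{-1}(N_i'),\qquad i=1,\dotsc,r.
\]
The right hand side involves only $s_1,\dotsc,s_{i-1}$, and $s_i\mapsto s_i(N_i)$ is a chart of $\Gr_{S_i}(M)$.
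So we can solve successively for $s_1,\dotsc,s_r$.
At each step, the existence of a solution $s_i\in\U_i$ is an open condition, and the solution is unique and depends smoothly on $(N'_1,\dotsc,N'_i)$.
This proves (a).

Applying $G_i(s)^{-1}$ to both sides turns the inclusion $N_i'\subseteq N_{i+1}'$ into
\[
N_i\subseteq s_{i+1}(N_{i+1}).
\]
As $N_i$ lies in the zero section of $E_{i+1}$, this says that $s_{i+1}$ vanishes on $N_i$.
If $s\in V$ and $j>i$, then $g_j(s_j)$ fixes $N_{j-1}\supseteq N_i$ pointwise by Lemma~\ref{L:move}(b).
Hence $G_r(s)(N_i)=G_i(s)(N_i)$, which proves (b).

By (a) and (b), $\Psi^{-1}$ is a submanifold chart at $\N$, and $G_r\circ\Psi^{-1}$ restricts to a local smooth section.
Differentiating $\Psi(s)=G_r(s)\cdot\N$ at $0\in V$ shows that all tangent vectors are of the form $\ze_f(\N)$.
Since $\N$ was arbitrary, all orbits are open.
They are connected because $\Ham(M)$ is, so they are the connected components.
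\end{proof}

\begin{remark}
A submanifold inherits its smooth structure from the ambient manifold, so ours is the one considered in \cite{HV20}.
The submanifold is also splitting, i.e., $V$ has a closed complement.
Indeed, sections of $E_{i+1}$ over $N_i$ can be extended to $N_{i+1}$ by a continuous linear operator, using a tubular neighborhood and a cutoff function.
\end{remark}

\section{Coadjoint orbits of the Hamiltonian group}\label{S:orbits}

It remains to compare two $2$-forms on fundamental vector fields, and to recover a flag from its image under $J$.
Symplectic submanifolds will always carry their Liouville orientation.

\subsection{The moment map}

As in \cite{HV20}, we equip $\Flag^\symp_{\mathcal S}(M)$ with the restriction of the smooth $\Ham(M)$ invariant $2$-form
\[
\Om_\N(\xi,\eta):=\sum_{i=1}^r\frac1{k_i+1}\int_{N_i}i_{\eta_i}i_{\xi_i}\om^{k_i+1},\qquad\xi_i,\eta_i\in\Ga(TM|_{N_i}/TN_i),
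\]
on $\prod_i\Gr^\symp_{S_i}(M)$, and we define
\[
J\colon\Flag^\symp_{\mathcal S}(M)\to\ham(M)^*,\qquad\langle J(\N),f\rangle:=\sum_{i=1}^r\int_{N_i}f\om^{k_i}.
\]
For $g\in\Ham(M)$, a change of variables gives
\begin{equation}\label{E:equiv}
\langle J(g\cdot\N),f\rangle=\langle J(\N),f\circ g\rangle,
\end{equation}
that is, $J$ is equivariant for the coadjoint action.

\begin{lemma}\label{L:form}
For all $f,h\in C_0^\infty(M)$ we have
\[
\Om(\ze_f,\ze_h)=\langle J,\{f,h\}\rangle=d\langle J,f\rangle(\ze_h).
\]
\end{lemma}

\begin{proof}
The components of $\ze_f(\N)$ are represented by $X_f|_{N_i}$, and
\[
\tfrac1{k+1}\,i_{X_h}i_{X_f}\om^{k+1}=i_{X_h}(df\wedge\om^k)=\{f,h\}\om^k-k\,df\wedge dh\wedge\om^{k-1}.
\]
The last term is exact (and absent if $k=0$), so Stokes' theorem gives the first equality.
For the second, differentiate \eqref{E:equiv} along the flow of $X_h$.
\end{proof}

\begin{lemma}\label{L:inj}
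The map $J$ is injective on every $\Ham(M)$ orbit.
\end{lemma}

\begin{proof}
Let $\mu_\N$ be the sum of the positive measures $\om^{k_i}|_{N_i}$, viewed as a measure on $M$.
Suppose $\N'=g\cdot\N$ and $J(\N')=J(\N)$.
Then $\mu_\N$ and $\mu_{\N'}=g_*\mu_\N$ agree on $C^\infty_0(M)$.
They also agree on locally constant functions, because $g$ preserves each component of $M$.
Hence $\mu_\N=\mu_{\N'}$.
Taking supports gives $N_r=N_r'$.
Now subtract $\om^{k_r}|_{N_r}$ from both measures and repeat.
\end{proof}

\begin{remark}
Let $\dim M=2n$.
If $k_r<n$ or if $M$ is connected, then $J$ is injective on all of $\Flag^\symp_{\mathcal S}(M)$, cf.\ \cite[Lemma~4.3]{HV20}.
Indeed, $J(\N)=J(\N')$ means that $\mu_\N-\mu_{\N'}=c\,\om^n$ with $c$ locally constant.
In both cases the left hand side is concentrated on submanifolds of positive codimension, since any terms with $N_i=N'_i=M$ cancel.
So $c=0$, and we conclude as before.
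Some such hypothesis is needed: for $M=S^2\sqcup S^2$ and $\mathcal S=(S^2)$ there are two flags, and $J$ vanishes at both.
\end{remark}

\subsection{Identification with coadjoint orbits}

The Kostant--Kirillov--Souriau form on a coadjoint orbit is defined by
\begin{equation}\label{E:KKS}
(\om_\KKS)_\lambda\bigl(\ze_f(\lambda),\ze_h(\lambda)\bigr)=\langle\lambda,\{f,h\}\rangle.
\end{equation}
We can now prove \cite[Theorem~4.5]{HV20}.
The assumption $k_1<\cdots<k_r$ made there plays no role.

\begin{theorem}\label{T:main}
Let $(M,\om)$ be a closed symplectic manifold and let $\mathcal C$ be a connected component of $\Flag_{\mathcal S}^\symp(M)$.
Then $J$ maps $\mathcal C$ bijectively onto a coadjoint orbit of $\Ham(M)$, and
\[
J^*\om_\KKS=\Om.
\]
Moreover, $\Om$ is closed and weakly nondegenerate, and $J$ is an equivariant moment map for the action of $\Ham(M)$ on $(\mathcal C,\Om)$.
\end{theorem}

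\begin{proof}
By Proposition~\ref{P:chart}(c), $\mathcal C$ is an orbit, and the vectors $\ze_f(\N)$ exhaust its tangent spaces.
By \eqref{E:equiv} and Lemma~\ref{L:inj}, $J$ is an equivariant bijection from $\mathcal C$ onto a coadjoint orbit.
Its derivative therefore takes $\ze_f(\N)$ to $\ze_f(J(\N))$, and comparing Lemma~\ref{L:form} with \eqref{E:KKS} gives $J^*\om_\KKS=\Om$.

Lemma~\ref{L:form} also gives the moment map identity $i_{\ze_f}\Om=d\langle J,f\rangle$.
As $\Om$ is invariant, Cartan's formula yields $i_{\ze_f}d\Om=0$ for all $f$, so $d\Om=0$.
For nondegeneracy we argue as in \cite[Section~2.1]{HV25}.
Suppose $\ze_f(\N)$ lies in the kernel of $\Om$, and let $\varphi_t$ be the flow of $X_f$.
By \eqref{E:equiv} and Lemma~\ref{L:form}, for every $h\in C_0^\infty(M)$,
\[
\tfrac d{dt}\langle J(\varphi_t\cdot\N),h\rangle=\langle J(\N),\{h\circ\varphi_t,f\}\rangle=\Om_\N(\ze_{h\circ\varphi_t},\ze_f)=0.
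\]
Lemma~\ref{L:inj} shows that $\varphi_t\cdot\N$ is constant, so $\ze_f(\N)=0$.
\end{proof}

\begin{remark}
The smooth structure which $J$ transports to the coadjoint orbit is intrinsic.
It is the only one for which the coadjoint action is smooth and admits local smooth sections, because an equivariant bijection $\phi$ between two such manifolds is locally given by the smooth expression $\phi(y)=u(y)\cdot\phi(x)$, and so is its inverse.
Thus these orbits are good in the sense of \cite[Section~2.1]{HV25}.
\end{remark}

\end{document}
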